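\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Ball}{\mathsf{B}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Pos}{\mathcal{P}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Isodiametric Inequalities]{Isodiametric Inequalities on Symmetric Cones and Tube Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balls have the largest volume among sets of given diameter in normed spaces and in spaces of constant curvature. We solve the isodiametric problem for two families of Finsler symmetric spaces of arbitrary rank: symmetric cones with Thompson's metric, and bounded symmetric domains of tube type with the Kobayashi metric. In both families, balls are the only extremal sets. For irreducible spaces, we prove the stronger statement that the largest distance between two sets is at least the sum of their volume radii. The proofs use a Minkowski symmetrization in horospherical coordinates, in which the distance is jointly quasi-convex. As an application, we obtain a sharp affine isoperimetric inequality for the measure of the set of ellipsoids lying between two convex bodies.
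\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

According to the isodiametric inequality of Bieberbach and Urysohn, every compact set $A\subset\R^n$ satisfies
\begin{equation}\label{eq:classical}
\vol_n(A)\leq \left(\frac{\diam A}{2}\right)^n\vol_n(B_2^n),
\end{equation}
with equality only for balls. Here $B_2^n$ is the Euclidean unit ball and $\vol_n$ is Lebesgue measure. The \textbf{isodiametric problem} asks for the analogue of \eqref{eq:classical} in a homogeneous metric space with an invariant measure: which sets of diameter $D$ have the largest measure? Balls of radius $D/2$ are the natural candidates, but a set of diameter $D$ need not fit inside one.

Balls are extremal in finite-dimensional normed spaces, by a theorem of Busemann \cite{Bu47}. They are extremal in hyperbolic space and, for small enough diameter, on the sphere, by the work of Schmidt \cite{Sch48}; see B\"or\"oczky and Sagmeister \cite{BS20} for a modern treatment with equality conditions. Homogeneity alone is not enough, since Rigot \cite{Ri11} showed that balls can fail to be extremal in Carnot groups. The proof for normed spaces replaces $A$ by $\frac12(A-A)$, and the proofs in constant curvature symmetrize about totally geodesic hypersurfaces. An irreducible symmetric space of higher rank has neither a linear structure of this kind nor such hypersurfaces, and we know of no published solution of the problem for any invariant metric on such a space. We solve it here for two classical metrics.

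A \textit{symmetric cone} is an open convex cone $\Omega$ in a Euclidean space $V$ which is self-dual and on which its linear automorphisms act transitively. The irreducible ones are the cones of positive definite real, complex and quaternionic matrices, the Lorentz cones, and one exceptional cone. Write $x\preceq y$ if $y-x\in\overline\Omega$. \textit{Thompson's metric} \cite{Th63} on $\Omega$ is
\begin{equation}\label{eq:thompson}
d(x,y)=\min\{D\geq0:\ x\preceq e^Dy\ \text{ and }\ y\preceq e^Dx\}.
\end{equation}
The \textit{tube domain} over $\Omega$ is $T_\Omega=V+i\Omega$, and we equip it with the \textit{Kobayashi metric}, also denoted by $d$. Up to biholomorphism, these are the bounded symmetric domains of tube type. They include the Siegel upper half-spaces, the operator norm balls of square complex matrices, and the Lie balls.

Let $X$ be one of these spaces. It carries a measure $\mu$ which is invariant under its automorphisms and unique up to a factor. We write $\Ball(x,r)$ for the closed ball with center $x$ and radius $r$, and $v(r)$ for its measure, which does not depend on $x$. Our first result is the following.

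\begin{theorem}\label{t:isodiametric}
Let $X$ be a symmetric cone with Thompson's metric, or a tube domain over a symmetric cone with the Kobayashi metric. If $A\subset X$ is compact and has diameter at most $D>0$, then
\[
\mu(A)\leq v(D/2),
\]
with equality if and only if $A$ is a ball of radius $D/2$.
\end{theorem}

\noindent The inequality extends to measurable sets by taking closures. For the cone $\Pos$ of positive definite real $n\times n$ matrices, it reads as follows: if $A\subset\Pos$ is compact and $x\preceq\lambda y$ for all $x,y\in A$, where $\lambda>1$, then
\[
\int_A\det(x)^{-\frac{n+1}{2}}\,dx\leq\int_{I\preceq x\preceq\lambda I}\det(x)^{-\frac{n+1}{2}}\,dx,
\]
and equality holds only for the order intervals $\{x: a\preceq x\preceq\lambda a\}$. For diagonal matrices the analogous statement is trivial, because $A$ then lies in such an interval. This containment already fails in $\mathcal P_2$. There, the matrices of determinant one form a hyperbolic plane onto which the cone retracts without increasing distances, and an equilateral triangle of side $D$ lies in no ball of radius $D/2$.

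In constant curvature, Schmidt \cite{Sch48} also proved a two-set version of \eqref{eq:classical}, the ``mirror image'' of the Brunn-Minkowski inequality; see also Bezdek \cite{Be18}. It too holds in our setting. For non-empty compact sets $A,B\subset X$, put
\[
\Delta(A,B)=\max\{d(a,b): a\in A,\ b\in B\},
\]
and define the \textit{volume radius} $\rho(A)$ by $v(\rho(A))=\mu(A)$.

\begin{theorem}\label{t:twosets}
Let $X$ be as in Theorem~\ref{t:isodiametric}, with the cone irreducible. Any compact sets $A,B\subset X$ of positive measure satisfy
\[
\rho(A)+\rho(B)\leq\Delta(A,B),
\]
with equality if and only if $A$ and $B$ are concentric balls.
\end{theorem}

\noindent In particular, among compact sets $A$ of given measure, balls maximize the measure of $\bigcap_{a\in A}\Ball(a,D)$.

The cone $\Pos$ parametrizes the origin symmetric ellipsoids of $\R^n$ via $E_x=\{\xi\in\R^n:\langle x\xi,\xi\rangle\leq1\}$. For convex bodies $K,L\subset\R^n$, let
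\[
\El(K,L)=\{x\in\Pos:\ K\subseteq E_x\subseteq L\}.
\]
The quantity $\mu(\El(K,L))$ is unchanged when the same invertible linear map is applied to both bodies. We show that it satisfies an affine isoperimetric inequality.

\begin{theorem}\label{t:ellipsoids}
Let $K,L\subset\R^n$ be convex bodies with $\vol_n(K)<\vol_n(L)$. Then
\[
\mu(\El(K,L))\leq v\left(\frac1n\log\frac{\vol_n(L)}{\vol_n(K)}\right),
\]
with equality if and only if $K$ is an origin symmetric ellipsoid and $L$ is a dilate of $K$.
\end{theorem}

\noindent Theorem~\ref{t:ellipsoids} strengthens the case $X=\Pos$ of Theorem~\ref{t:isodiametric}. Indeed, if $A\subset\Pos$ has diameter at most $D$ and $K=\bigcap_{x\in A}E_x$, then $A\subseteq\El(K,e^{D/2}K)$.

The proofs rest on coordinates $(z,y)$ on $X$ with two properties. Translations and reflections in the vector variable $z$ are isometries, and the set of pairs at distance at most $D$ is convex. In such coordinates, the Minkowski average of a convex set and its reflection has no larger diameter. It also has no smaller measure, because it contains the set obtained by replacing each fiber $F$ with $\frac12(F-F)$. This last operation is the fiber symmetrization of McMullen \cite{McM99} and of Bianchi, Gardner and Gronchi \cite{BGG17}; its effect on volume was recorded by Ulivelli \cite{Ul23}. Haddad, Langharst, Putterman, Roysdon and Ye \cite{HLPRY1,HLPRY2} used it in spaces of matrices to enlarge a body while preserving convex constraints. Galicer, Merzbacher and Pinasco \cite{GMP26} applied it to a volume maximizer in order to bound convex sets of matrices with bounded determinant. We use it in the same two ways, but on horospherical fibers of a curved space. Comparing it with the Minkowski average shows that every maximizer is symmetric, so that no iteration is needed for Theorems~\ref{t:isodiametric} and \ref{t:twosets}.

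The convexity just described is special to the two metrics above. We do not settle the problem for the invariant Riemannian metrics, for Hilbert's projective metric, or for domains that are not of tube type.

The plan is as follows. Section~\ref{sec:background} recalls what we need about convex bodies, cones and tube domains. Section~\ref{sec:prelim} constructs the coordinates and studies the symmetrization. Theorems~\ref{t:isodiametric} and \ref{t:twosets} are proved in Section~\ref{sec:main}, and Theorem~\ref{t:ellipsoids} in Section~\ref{sec:ellipsoids}.

\section{Geometric Background}\label{sec:background}

\subsection{Convex bodies}
Our reference is \cite{Sch14}. We write $h_F$ for the support function of a compact convex set $F$. For a convex body $F\subset\R^k$, the Brunn-Minkowski inequality gives
\begin{equation}\label{eq:BM}
\vol_k\left(\tfrac12(F-F)\right)\geq\vol_k(F),
\end{equation}
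with equality if and only if $F$ is a translate of $\frac12(F-F)$. The inequality itself holds for all non-empty compact sets. We denote by $S_\theta K$ the Steiner symmetral of $K$ in the direction $\theta$. Every convex body can be brought arbitrarily close to the centered ball of the same volume by finitely many Steiner symmetrizations.

\subsection{Symmetric cones}
The facts in this subsection can be found in Faraut and Kor\'anyi \cite[Chapters III, IV and VI]{FK94}. The space $V$ is a Euclidean Jordan algebra with unit $\one$, and $\overline\Omega$ is its set of squares. We use the inner product $\langle x,y\rangle=\operatorname{tr}(xy)$ and the quadratic representation $P(x)y=2x(xy)-x^2y$. Every $x\in V$ can be written as $x=\sum\lambda_jc_j$, where the $c_j$ are orthogonal primitive idempotents with sum $\one$. Then $\lambda_j=\langle x,c_j\rangle$, and $x\in\overline\Omega$ exactly when all $\lambda_j\geq0$. The algebra is a direct sum of simple ideals, which correspond to the irreducible factors of $\Omega$.

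A primitive idempotent $c$ gives the Peirce decomposition
\[
V=\R c\oplus W\oplus V_0,
\]
where $W$ and $V_0$ are the eigenspaces of multiplication by $c$ for the eigenvalues $\frac12$ and $0$. Let $\Omega_0$ be the symmetric cone of the subalgebra $V_0$, and let $q(z)\in\overline{\Omega}_0$ be the $V_0$-component of $z^2$, for $z\in W$. The map $q$ is quadratic and vanishes only at $0$. The \textit{Frobenius transformations} $\tau(z)$, $z\in W$, are linear automorphisms of $\Omega$ which satisfy $\tau(z)\tau(z')=\tau(z+z')$ and
\begin{equation}\label{eq:frobenius}
\tau(z)(sc+y)=sc+sz+\big(y+s\,q(z)\big),\qquad s\in\R,\ y\in V_0.
\end{equation}
This yields the Schur complement criterion: for $s>0$, $z\in W$ and $y\in V_0$,
\begin{equation}\label{eq:schur}
sc+z+y\in\overline\Omega\iff y-s^{-1}q(z)\in\overline\Omega_0,
\end{equation}
and likewise for the open cones. If $s=0$, the left side holds if and only if $z=0$ and $y\in\overline\Omega_0$. If $s<0$, it never holds.

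If $w^2=\one$, then $P(w)$ is an orthogonal automorphism of the algebra. The map $\sigma_c=P(\one-2c)$ acts as $-1$ on $W$ and as the identity on $\R c\oplus V_0$. Every such $P(w)$ is a product of maps $\sigma_c$, as one sees from the spectral decomposition of $w$. We will use the following fact \cite[Corollary IV.2.4]{FK94}:
\begin{equation}\label{eq:transitive}
\begin{minipage}{0.8\textwidth}
if $V$ is simple and $c,c'$ are primitive idempotents, then $P(w)c'=c$ for some $w$ with $w^2=\one$.
\end{minipage}
\end{equation}

When $X=\Omega$, we let $G$ be the group of linear automorphisms of $\Omega$, we put $o=\one$, and we let $\Gamma$ be the group generated by the maps $P(w)$ with $w^2=\one$.

\subsection{Tube domains}
Here we follow \cite[Chapter X]{FK94}. The Cayley transform $z\mapsto(z-i\one)(z+i\one)^{-1}$ maps $T_\Omega$ biholomorphically onto the open unit ball $\mathcal D$ of the spectral norm $\|\cdot\|$ on $V^\C$. On $V$, this norm is the largest absolute value of an eigenvalue. We identify $T_\Omega$ with $\mathcal D$. The point $i\one$ then corresponds to $0$, and the map $z\mapsto-\bar z$ corresponds to complex conjugation $\sigma$ on $\mathcal D$. The Kobayashi distance is given by
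\begin{equation}\label{eq:kobayashi}
d(0,w)=\artanh\|w\|,\qquad w\in\mathcal D,
\end{equation}
and it is not increased by holomorphic or antiholomorphic maps.

Let $\Sigma=\{u\in V^\C:\bar u=u^{-1}\}$. Its elements are those of the form $\sum e^{i\theta_j}c_j$, so each of them has a square root in $\Sigma$. Let $\mathcal U$ be the identity component of the group of linear maps preserving $\Sigma$. We need the following facts:
\begin{enumerate}[(i)]
\item $\mathcal U$ consists of isometries of $\|\cdot\|$, and it contains $P(u)$ for all $u\in\Sigma$;
\item an element of $\mathcal U$ that fixes $\one$ restricts to an automorphism of $V$;
\item every $w\in V^\C$ equals $kx$ for some $k\in\mathcal U$ and $x\in\overline\Omega$.
\end{enumerate}

When $X=T_\Omega$, we let $G$ be the group of holomorphic and antiholomorphic automorphisms, we put $o=i\one$, and we let $\Gamma$ be the group generated by the maps $P(u)$ with $u\in\Sigma$.

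\subsection{Common features}
In both cases, $G$ acts transitively on $X$ and preserves $d$ and $\mu$, and $\Gamma$ is a subgroup of $G$ fixing $o$. If $X=X_1\times\dots\times X_k$ is the decomposition into irreducible factors, then $d$ is the maximum of the distances in the factors and $\Gamma=\Gamma_1\times\dots\times\Gamma_k$.

The ball $\Ball(o,r)$ is a convex body in $V$, respectively in $V^\C$, and its boundary is the sphere of radius $r$. Hence $v$ is continuous and strictly increasing, and a compact subset of a ball with the same measure is the whole ball.

The group $G$ also preserves a complete Riemannian metric of non-positive curvature on the simply connected manifold $X$. Therefore, each non-empty compact set $A\subset X$ has a unique \textit{circumcenter} for this metric \cite[Proposition II.2.7]{BH99}. Any element of $G$ that maps $A$ onto itself fixes the circumcenter. This is our only use of the Riemannian metric.

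\section{Preliminaries on Convex Charts and Symmetrization}\label{sec:prelim}

\subsection{Convex charts}

\begin{definition}\label{d:chart}
A convex chart of $X$ is a diffeomorphism $\varphi\colon X\to W\times U$, where $W$ is a Euclidean space and $U$ is an open convex subset of a finite-dimensional vector space, such that:
\begin{enumerate}[\upshape(C1)]
\item each map $(z,y)\mapsto(m\pm z,y)$, $m\in W$, is induced by an element of $G$;
\item for each $D\geq0$, the set $\{(\varphi(a),\varphi(b)):d(a,b)\leq D\}$ is convex;
\item $\varphi(o)\in\{0\}\times U$.
\end{enumerate}
The reflection of the chart is the element $\sigma_\varphi\in G$ given by $(z,y)\mapsto(-z,y)$.
\end{definition}

\noindent By (C1), the measure $\mu$ takes the form $\omega(y)\,dz\,dy$ in a convex chart, with $\omega$ continuous and positive.

We begin with the cone. Fix a primitive idempotent $c$. By \eqref{eq:frobenius} and \eqref{eq:schur}, every $x\in\Omega$ can be written uniquely as
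\begin{equation}\label{eq:coordinates}
x=\tau(z)(t^{-1}c+y),\qquad z\in W,\quad t>0,\quad y\in\Omega_0,
\end{equation}
and $\varphi_c(x)=(z,t,y)$ defines a diffeomorphism onto $W\times U$, where $U=(0,\infty)\times\Omega_0$. These coordinates are not linear, but the order remains linear in them. For matrices, this is the monotonicity of the principal pivot transform; see Pascoe and Tully-Doyle \cite{PT22}.

\begin{lemma}\label{l:conechart}
If $\varphi_c(x)=(z,t,y)$ and $\varphi_c(x')=(z',t',y')$, then
\begin{equation}\label{eq:order}
x\preceq x'\iff(t-t')c+(z-z')+(y'-y)\in\overline\Omega.
\end{equation}
Moreover, $\varphi_c$ is a convex chart with reflection $\sigma_c$.
\end{lemma}

\begin{proof}
Put $\zeta=z-z'$. By \eqref{eq:frobenius},
\[
\tau(-z')(x'-x)=\frac{t-t'}{tt'}\,c-\frac{\zeta}{t}+\left(y'-y-\frac{q(\zeta)}{t}\right).
\]
If $t<t'$, both sides of \eqref{eq:order} are false. If $t=t'$, both say that $\zeta=0$ and $y'-y\in\overline\Omega_0$. If $t>t'$, then by \eqref{eq:schur} the relation $x\preceq x'$ holds if and only if $\overline\Omega_0$ contains
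\[
y'-y-\frac{q(\zeta)}{t}-\frac{tt'}{t-t'}\cdot\frac{q(\zeta)}{t^2}=y'-y-\frac{q(\zeta)}{t-t'}.
\]
By \eqref{eq:schur} again, this is the right side of \eqref{eq:order}.

For $\lambda>0$ we have $\varphi_c(\lambda x')=(z',t'/\lambda,\lambda y')$. Thus $x\preceq\lambda x'$ says that a linear function of $(\varphi_c(x),\varphi_c(x'))$ lies in $\overline\Omega$. In view of \eqref{eq:thompson}, this proves (C2). The map $\tau(m)$ translates $z$ by $m$, and $\sigma_c$ changes the sign of $z$, which gives (C1). Finally, $\varphi_c(\one)=(0,1,\one-c)$.
\end{proof}

For the tube domain, let $\varphi_\one(x+iy)=(x,y)\in V\times\Omega$. For $u\in\Sigma$, put $\varphi_u=\varphi_\one\circ P(u)^{-1}$, where $P(u)$ acts on $X$ through the identification with $\mathcal D$. The proof of (C2) below is the usual argument for the Kobayashi distance of a convex domain; compare \cite{KS90}.

\begin{lemma}\label{l:tubechart}
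For each $u\in\Sigma$, the map $\varphi_u$ is a convex chart with reflection $P(u^2)\sigma$.
\end{lemma}

\begin{proof}
Properties (C1) and (C3) are clear for $\varphi_\one$. For (C2), we may assume $D>0$. Let $d(a,b)\leq D$. There is a holomorphic map $f$ from the unit disc to $T_\Omega$ with $f(0)=a$ and $f(\tanh D)=b$. Indeed, we may move $a$ to $0\in\mathcal D$ by a holomorphic automorphism and take $f(\zeta)=\zeta b/\tanh D$, using \eqref{eq:kobayashi}. Let $f'$ be such a map for a second pair $(a',b')$, and let $0\leq\theta\leq1$. Since $T_\Omega$ is convex, $(1-\theta)f+\theta f'$ maps the disc into $T_\Omega$. Hence
\[
d\big((1-\theta)a+\theta a',\,(1-\theta)b+\theta b'\big)\leq D.
\]
So $\varphi_\one$ is a convex chart with reflection $\sigma$.

As $P(u)$ belongs to $G$ and fixes $o$, the map $\varphi_u$ is also a convex chart. Its reflection is
\[
P(u)\sigma P(u)^{-1}=P(u)P(\bar u)^{-1}\sigma=P(u)^2\sigma=P(u^2)\sigma.\qedhere
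\]
\end{proof}

We call the charts $\varphi_c$ of the cone and the charts $\varphi_u$ of the tube domain \textit{standard}. In both cases, the group generated by the reflections of the standard charts contains $\Gamma$. For the cone, this was noted in Section~\ref{sec:background}. For the tube domain, it follows from $P(u^2)=\sigma_{\varphi_u}\sigma_{\varphi_\one}$ and the existence of square roots in $\Sigma$.

\subsection{Properties of the symmetral}

\begin{definition}\label{d:symmetral}
Let $\varphi$ be a convex chart, and identify $X$ with $W\times U$ through $\varphi$. The symmetral of a non-empty compact set $A\subset X$ is
\[
M_\varphi A=\tfrac12\big(\conv A+\sigma_\varphi(\conv A)\big),
\]
where the convex hull and the Minkowski sum are taken in $W\times U$.
\end{definition}

\noindent Since $U$ is convex, $M_\varphi A$ is a compact subset of $X$.

\begin{lemma}\label{l:distance}
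For non-empty compact sets $A,B\subset X$, one has
\[
\Delta(M_\varphi A,M_\varphi B)\leq\Delta(A,B).
\]
\end{lemma}

\begin{proof}
Let $D=\Delta(A,B)$, and let $R$ be the convex set in (C2). It contains $A\times B$, and so it contains $\conv(A\times B)=\conv A\times\conv B$. By (C1), it also contains $\sigma_\varphi(\conv A)\times\sigma_\varphi(\conv B)$. Averaging these two sets gives $M_\varphi A\times M_\varphi B\subseteq R$.
\end{proof}

The next lemma is a weighted relative of Bonnesen's refinement of the Brunn-Minkowski inequality for bodies with a common projection (see \cite{Sch14}). We prove the equality condition in full, since everything else depends on it.

\begin{lemma}\label{l:volume}
Let $A\subset X$ be compact with $\mu(A)>0$. Then $\mu(M_\varphi A)\geq\mu(A)$. If equality holds, then $A$ is invariant under $(z,y)\mapsto(2m-z,y)$ for some $m\in W$.
\end{lemma}

\begin{proof}
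The set $C=\conv A$ is a convex body. Since $A$ is closed, $\mu(C)\geq\mu(A)$ with equality only if $C=A$. If $W=\{0\}$, there is nothing more to prove. Otherwise, put $M=M_\varphi A$ and $k=\dim W$. The bodies $C$ and $M$ have the same projection to $U$; let $Y$ be its interior. For $y\in Y$, the fibers $C_y,M_y\subset W$ are convex bodies. By the definition of $M$,
\begin{equation}\label{eq:fibers}
M_y\supseteq\tfrac12\big(C_{y+\delta}-C_{y-\delta}\big)\qquad\text{whenever }y\pm\delta\in Y.
\end{equation}
Taking $\delta=0$ and using \eqref{eq:BM}, we get $\vol_k(M_y)\geq\vol_k(C_y)$. Integration against $\omega(y)\,dy$ gives $\mu(M)\geq\mu(C)$.

Suppose that $\mu(M)=\mu(A)$, so that $A=C$. The functions $\vol_k(M_y)$ and $\vol_k(C_y)$ have concave $k$th roots, and hence are continuous on $Y$. They therefore agree at every $y\in Y$. It follows that $M_y=\frac12(C_y-C_y)$ and, by the equality case of \eqref{eq:BM}, that
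\[
C_y=m(y)+M_y\qquad\text{for some }m(y)\in W.
\]

We claim that $m$ is constant. Fix $\nu\in W$ and put $H(y)=h_{M_y}(\nu)$. This function is concave, and hence continuous, on $Y$. Since each $M_y$ is origin symmetric, \eqref{eq:fibers} gives
\begin{equation}\label{eq:second}
\langle\nu,m(y+\delta)-m(y-\delta)\rangle\leq2H(y)-H(y+\delta)-H(y-\delta).
\end{equation}
Divide a segment $[y',y'']\subset Y$ into $2N$ equal parts by points $y'=y_0,y_1,\dots,y_{2N}=y''$, and add the inequalities \eqref{eq:second} at the points $y_j$ with $j$ odd. By concavity, the right side of \eqref{eq:second} is non-negative at the even points as well. Thus
\begin{align*}
\langle\nu,m(y'')-m(y')\rangle&\leq\sum_{j=1}^{2N-1}\big(2H(y_j)-H(y_{j+1})-H(y_{j-1})\big)\\
&=\big(H(y_1)-H(y')\big)+\big(H(y_{2N-1})-H(y'')\big).
\end{align*}
The last expression tends to $0$ as $N\to\infty$. As $\nu$ is arbitrary, $m(y'')=m(y')$, which proves the claim.

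The part of $C$ over $Y$ is therefore invariant under $(z,y)\mapsto(2m-z,y)$. So is its closure, which is $C=A$.
\end{proof}

\begin{proposition}\label{p:invariance}
Let $A\subset X$ be a compact set of positive measure with circumcenter $o$. If $\mu(M_\varphi A)\leq\mu(A)$ for every standard chart $\varphi$, then $A$ is $\Gamma$-invariant.
\end{proposition}

\begin{proof}
Fix a standard chart $\varphi$. By Lemma~\ref{l:volume}, $A$ is invariant under a map $(z,y)\mapsto(2m-z,y)$. This map belongs to $G$ by (C1), so it fixes the circumcenter $o$. By (C3), this forces $m=0$. Hence $A$ is invariant under every $\sigma_\varphi$, and therefore under $\Gamma$.
\end{proof}

\section{On Isodiametric Inequalities}\label{sec:main}

\subsection{Invariant sets}

Proposition~\ref{p:invariance} will reduce our problem to $\Gamma$-invariant sets. These do fit into balls of the expected radius. For a non-empty compact set $B\subset X$, write
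\[
B^D=\bigcap_{b\in B}\Ball(b,D).
\]

\begin{lemma}\label{l:enclosing}
Let $X$ be irreducible, and let $B\subset X$ be non-empty, compact and $\Gamma$-invariant. If $B^D\neq\emptyset$, then there are $p\in X$ and $s\in[0,D]$ such that
\[
B\subseteq\Ball(p,s)\quad\text{and}\quad B^D\subseteq\Ball(p,D-s).
\]
\end{lemma}

\begin{proof}
First let $X=\Omega$. Let $\alpha$ and $\beta$ be the smallest and largest numbers that occur as eigenvalues of elements of $B$. Put $p=\sqrt{\alpha\beta}\,\one$ and $s=\frac12\log(\beta/\alpha)$. Then $B\subseteq\Ball(p,s)$.

Let $a\in B^D$, and let $c$ be any primitive idempotent. By \eqref{eq:transitive} and the invariance of $B$, there are $b,b'\in B$ with $\langle b,c\rangle=\alpha$ and $\langle b',c\rangle=\beta$. Since $e^{-D}b'\preceq a\preceq e^Db$ and $\Omega$ is self-dual, we obtain
\[
e^{-D}\beta\leq\langle a,c\rangle\leq e^D\alpha.
\]
Thus $s\leq D$, and all eigenvalues of $a$ lie in $[e^{-D}\beta,e^D\alpha]$. This says that $a\in\Ball(p,D-s)$.

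Now let $X=\mathcal D$. Fix a primitive idempotent $c$, and extend $\ell(w)=\langle w,c\rangle$ to a complex linear functional on $V^\C$. For $|\zeta|=1$, the isometry $P(\zeta c+\one-c)$ acts on the three Peirce spaces by $\zeta^2$, $\zeta$ and $1$. Multiplying it by $\zeta^{-2}$ and averaging over $\zeta$ gives the map $w\mapsto\ell(w)c$. Hence $|\ell(w)|\leq\|w\|$, and so $\ell$ maps $\mathcal D$ into the unit disc.

We claim that for every $w\in V^\C$ there is $\gamma\in\Gamma$ with $\ell(\gamma w)=\|w\|$. Write $w=kx$ with $k\in\mathcal U$ and $x\in\overline\Omega$, and choose $u\in\Sigma$ with $u^2=k\one$. Then $P(u)^{-1}k$ fixes $\one$, so it is an automorphism of $V$. Consequently, $P(u)^{-1}w$ lies in $\overline\Omega$, and its largest eigenvalue is $\|w\|$. By \eqref{eq:transitive}, a further element of $\Gamma$ moves the corresponding primitive idempotent to $c$. This proves the claim.

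Put $p=0$, choose $b\in B$ of largest norm, and let $s=d(0,b)$. Then $B\subseteq\Ball(p,s)$. Let $a\in B^D$. Since $-\mathrm{id}=P(i\one)\in\Gamma$, the claim provides $\gamma,\gamma'\in\Gamma$ with $\ell(\gamma a)=\|a\|$ and $\ell(\gamma'b)=-\|b\|$. The point $\gamma^{-1}\gamma'b$ belongs to $B$, and $\ell$ does not increase the Kobayashi distance. Therefore
\[
D\geq d(\gamma a,\gamma'b)\geq\artanh\|a\|+\artanh\|b\|=d(0,a)+s,
\]
as required.
\end{proof}

\subsection{The inequalities and their equality cases}

We will use the following compactness facts. The non-empty compact subsets of a closed ball form a compact space in the Hausdorff metric. On this space, $\Delta$ is continuous and $\mu$ is upper semicontinuous. We restate each theorem before its proof.

\medskip
\noindent\textbf{Theorem~\ref{t:isodiametric} (The isodiametric inequality).} \textit{If $A\subset X$ is compact and has diameter at most $D>0$, then $\mu(A)\leq v(D/2)$, with equality if and only if $A$ is a ball of radius $D/2$.}

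\begin{proof}
Every non-empty set of diameter at most $D$ can be moved into $\Ball(o,D)$ by an element of $G$. Hence, among compact sets of diameter at most $D$, there is one of largest measure. Let $A$ be any such set. Balls of radius $D/2$ are competitors, so $\mu(A)\geq v(D/2)>0$. It suffices to show that $A$ lies in a ball of radius $D/2$, for then $A$ equals that ball.

After applying an element of $G$, we may assume that $A$ has circumcenter $o$. For each standard chart $\varphi$, Lemma~\ref{l:distance} shows that $M_\varphi A$ has diameter at most $D$. Thus $\mu(M_\varphi A)\leq\mu(A)$, and $A$ is $\Gamma$-invariant by Proposition~\ref{p:invariance}.

Let $A_j$ be the projection of $A$ to the irreducible factor $X_j$. It is $\Gamma_j$-invariant and has diameter at most $D$, so $A_j\subseteq A_j^D$. By Lemma~\ref{l:enclosing}, there are $p_j$ and $s_j$ with
\[
A_j\subseteq\Ball(p_j,s_j)\cap\Ball(p_j,D-s_j)\subseteq\Ball(p_j,D/2).
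\]
Since $d$ is the maximum of the distances in the factors, $A$ lies in the ball of radius $D/2$ with center $(p_1,\dots,p_k)$.
\end{proof}

\medskip
\noindent\textbf{Theorem~\ref{t:twosets} (The inequality for two sets).} \textit{Let $X$ be irreducible. Any compact sets $A,B\subset X$ of positive measure satisfy $\rho(A)+\rho(B)\leq\Delta(A,B)$, with equality if and only if they are concentric balls.}

\begin{proof}
Put $D=\Delta(A,B)$. Call a pair $(A',B')$ of non-empty compact sets \textit{admissible} if $\Delta(A',B')\leq D$ and $\mu(A')\geq\mu(A)$. Any admissible pair can be moved by $G$ so that $o\in A'$, and then both sets lie in $\Ball(o,2D)$. Hence some admissible pair maximizes $\mu(B')$.

Let $(A_1,B_1)$ be any maximizing pair, so that $\mu(B_1)\geq\mu(B)>0$. Move the pair so that $B_1$ has circumcenter $o$. For each standard chart $\varphi$, the pair $(M_\varphi A_1,M_\varphi B_1)$ is admissible by Lemmas~\ref{l:distance} and \ref{l:volume}. Thus $\mu(M_\varphi B_1)\leq\mu(B_1)$, and $B_1$ is $\Gamma$-invariant by Proposition~\ref{p:invariance}. Since $A_1\subseteq B_1^D$, Lemma~\ref{l:enclosing} gives $p$ and $s$ with
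\begin{equation}\label{eq:concentric}
B_1\subseteq\Ball(p,s)\quad\text{and}\quad A_1\subseteq\Ball(p,D-s).
\end{equation}
We conclude that
\[
\rho(A)+\rho(B)\leq\rho(A_1)+\rho(B_1)\leq D.
\]

If $\rho(A)+\rho(B)=D$, then $\mu(B)=\mu(B_1)$, and so $(A,B)$ is itself a maximizing pair. It therefore satisfies \eqref{eq:concentric} for some $p$ and $s$. This forces $\rho(B)=s$ and $\rho(A)=D-s$, so both inclusions are equalities. Conversely, concentric balls give equality by the triangle inequality.
\end{proof}

\section{Applications to Ellipsoids}\label{sec:ellipsoids}

In this section, $X=\Pos$. The primitive idempotents are the matrices $c=\theta\theta^t$ with $|\theta|=1$, and $\Gamma$ acts by conjugation with the whole orthogonal group. We identify $W$ with $\theta^\perp$, and $\Omega_0$ with the positive definite forms on $\theta^\perp$. If $\varphi_c(x)=(z,t,y)$, then \eqref{eq:frobenius} gives
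\[
\langle x\xi,\xi\rangle=\frac{(s+\langle z,\eta\rangle)^2}{t}+\langle y\eta,\eta\rangle,\qquad\xi=s\theta+\eta,\quad\eta\in\theta^\perp.
\]
Thus the chord of $E_x$ over $\eta$ has midpoint $-\langle z,\eta\rangle$ and half-length
\[
l(\eta)=\sqrt{t\,(1-\langle y\eta,\eta\rangle)},
\]
which does not depend on $z$. In particular, $S_\theta E_x=E_{x^\circ}$, where $\varphi_c(x^\circ)=(0,t,y)$.

For a Borel set $J\subset(0,\infty)$, let $\El_J(K,L)$ be the set of $x\in\El(K,L)$ with $\vol_n(E_x)\in J$. Note that $\El(K,L)$ is compact, because $K$ has interior points and $L$ is bounded.

\begin{lemma}\label{l:steiner}
For all convex bodies $K,L\subset\R^n$, all $\theta$ and all $J$,
\[
\mu(\El_J(K,L))\leq\mu(\El_J(S_\theta K,S_\theta L)).
\]
\end{lemma}

\begin{proof}
Suppose that $(z_1,t,y)$ and $(z_2,t,y)$ belong to $\El(K,L)$, and put $z=\frac12(z_1-z_2)$. Over a point $\eta$ of their common projection, the two ellipsoids have chords of half-length $l(\eta)$ whose midpoints are $2|\langle z,\eta\rangle|$ apart. The chord of $L$ contains both of them, so its half-length is at least $l(\eta)+|\langle z,\eta\rangle|$. The chord of $K$, if non-empty, lies in both of them, so its half-length is at most $l(\eta)-|\langle z,\eta\rangle|$. It follows that $(z,t,y)\in\El(S_\theta K,S_\theta L)$.

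Therefore, if $F$ is the fiber of $\El(K,L)$ over $(t,y)$, then the fiber of $\El(S_\theta K,S_\theta L)$ contains $\frac12(F-F)$. The volume of $E_x$ depends only on $(t,y)$, so the claim follows from \eqref{eq:BM} and Fubini's theorem.
\end{proof}

\medskip
\noindent\textbf{Theorem~\ref{t:ellipsoids} (Ellipsoids between two bodies).} \textit{Let $K,L\subset\R^n$ be convex bodies with $r=\frac1n\log\frac{\vol_n(L)}{\vol_n(K)}>0$. Then $\mu(\El(K,L))\leq v(r)$, with equality if and only if $K$ is an origin symmetric ellipsoid and $L$ is a dilate of $K$.}

\begin{proof}
Let $K^*$ and $L^*$ be the centered Euclidean balls with the same volumes as $K$ and $L$, and let $R_K<R_L$ be their radii. Then
\[
\El(K^*,L^*)=\{x:R_L^{-2}I\preceq x\preceq R_K^{-2}I\},
\]
which is a ball of radius $\log(R_L/R_K)=r$. By linear invariance, equality therefore holds for the pairs named in the theorem.

Fix $0<\varepsilon<1$. Apply Steiner symmetrizations to both bodies simultaneously, first until the image of $K$ contains $(1-\varepsilon)K^*$, and then until the image of $L$ lies in $(1+\varepsilon)L^*$. The second stage preserves the first inclusion. By Lemma~\ref{l:steiner}, and after letting $\varepsilon\to0$, we obtain
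\begin{equation}\label{eq:refined}
\mu(\El_J(K,L))\leq\mu(\El_J(K^*,L^*))\qquad\text{for every }J.
\end{equation}
The choice $J=(0,\infty)$ gives the inequality.

Suppose that equality holds. Applying \eqref{eq:refined} to $J$ and to its complement shows that \eqref{eq:refined} is an equality for every $J$. Its right side is positive when $J$ is a neighborhood of $\vol_n(K)$ or of $\vol_n(L)$. By compactness, $\El(K,L)$ thus contains an ellipsoid with the volume of $K$ and one with the volume of $L$. Hence $K=E_a$ and $L=E_b$ for some $a,b\in\Pos$, and
\[
\El(K,L)=[b,a]:=\{x:b\preceq x\preceq a\}.
\]
After applying a linear map to both bodies, we may assume that this set has circumcenter $I$.

Fix $c=\theta\theta^t$. By \eqref{eq:order}, the relation $\preceq$ is convex in the chart $\varphi_c$, and it is preserved by $\sigma_c$. In this chart, $a^\circ$ is the midpoint of $a$ and $\sigma_ca$, and similarly for $b^\circ$. Consequently,
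\[
M_{\varphi_c}[b,a]\subseteq[b^\circ,a^\circ]=\El(S_\theta K,S_\theta L).
\]
By the inequality already proved, the last set has measure at most $v(r)=\mu([b,a])$. Proposition~\ref{p:invariance} now shows that $[b,a]$ is invariant under orthogonal conjugation. So are its greatest element $a$ and its least element $b$. Both are therefore multiples of $I$, and $L$ is a dilate of $K$.
\end{proof}

\end{document}
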